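\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\p}{{\mathbb P}}
\newcommand{\e}{{\mathbb E}}
\newcommand{\D}{{\mathrm d}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\1}[1]{{\mathbf 1}_{\{#1\}}}
\newcommand{\matI}{\mathbb{I}}
\newcommand{\matO}{\mathbb{O}}
\newcommand{\bpi}{{\boldsymbol\pi}}
\newcommand{\Dpi}{\Delta_\bpi}
\newcommand{\up}{{\uparrow}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\title{Potential measures of Markov additive processes with two-sided jumps between reflecting and terminating barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take a Markov additive process with arbitrary jumps in both directions, and confine it to an interval whose end points reflect or terminate it. We express all the resulting potential measures through the exit probabilities and mean exit times of the process and of its time reversal. No regularity is required, and monotone and lattice components are allowed. We also determine how far the product formulas of the one-sided theory extend. The potential measure for two terminating barriers has finite rank above the diagonal if and only if the positive jumps shorter than the interval have a matrix-exponential density. In that case we give it in terms of a scale matrix with an explicit transform, and we compute the rank.
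\end{abstract}

\section{Introduction}
Markov additive processes (MAPs) describe a level which moves as a L\'evy process with characteristics switched by a Markov chain. In models of storage and risk the level is kept between two barriers, each of which either reflects or terminates it. The potential measure records the expected time spent in each set of levels and phases.

Ivanovs~\cite{Iv} found these measures for all combinations of barriers, using the scale matrix $W$ of~\cite{IP}; see also~\cite{FS}. He assumes that there are no positive jumps and that the level can increase in every phase. With terminating barriers at $0$ and $c$, for instance, the potential density from $x$ is
\begin{equation}\label{eq:old}
W(x)W(c)^{-1}W(c-y)-W(x-y).
\end{equation}
Later work added level-dependent killing~\cite{CKLP}, monotone phases for the doubly reflected process~\cite{MRS}, and certain infinite environments for processes of Cram\'er--Lundberg type~\cite{Noba}. In all these papers the jumps have one sign. For L\'evy processes with jumps of both signs there are formulas for special families~\cite{KKP,KW}, series built from one-sided passage laws~\cite{KKVK}, and the analytic representation of Sakhnovich~\cite{Sakh}, which needs regularity conditions.

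We remove both assumptions of~\cite{Iv}. For a general MAP the potential measure between terminating barriers is a difference of two convolutions of functions of one variable, and these functions are exit probabilities and mean exit times. A reflecting barrier adds one simple term. One may then ask whether the convolutions always collapse to a finite product as in~\eqref{eq:old}. We prove that they do so exactly when the positive jumps are of matrix-exponential type.

Section~\ref{sec:prelim} fixes the notation and Section~\ref{sec:exit} introduces the exit matrices. In Section~\ref{sec:time} time reversal is used to treat the doubly reflected process started at a barrier. Differentiation in the starting point then gives the results for terminating barriers in Section~\ref{sec:term} and for reflecting barriers in Section~\ref{sec:refl}. Product formulas are the subject of Section~\ref{sec:scale}. Up to that point the process is defective; this restriction is lifted in Section~\ref{sec:nondef}. Section~\ref{sec:remarks} contains some remarks.

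The general formulas are in Theorems~\ref{thm:term} and~\ref{thm:refl}, the scale matrix formula and its converse in Theorems~\ref{thm:scale} and~\ref{thm:converse}, and their non-defective versions in Corollary~\ref{cor:nondef}. Outside the matrix-exponential class we do not claim a closed form for the exit matrices themselves; a series for them is recalled in Section~\ref{sec:half}.

\section{Preliminaries}\label{sec:prelim}
Let $J$ be an irreducible Markov chain on $E=\{1,\ldots,n\}$ with transition rate matrix $Q$. While $J=i$ the level $X$ evolves as a L\'evy process $X_i$, and at a switch from $i$ to $j$ it makes an independent jump distributed as $\xi_{ij}$, see~\cite[Ch.~XI]{APQ}. The processes $X_i$ and the variables $\xi_{ij}$ are arbitrary. The MAP is defective if $Q\mathbf 1\ne\mathbf 0$. It is then killed at a time $\zeta$ with finite mean, and $-Q^{-1}$ is the matrix of expected times spent in the phases. \emph{Until Section~\ref{sec:nondef} the MAP is defective.}

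We write $\p_x[A;J(\rho)]$ for the matrix with entries $\p(A,\rho<\zeta,J(\rho)=j\mid X(0)=x,J(0)=i)$, and similarly for expectations. The matrix exponent is defined by $\e_0[e^{\alpha X(t)};J(t)]=e^{F(\alpha)t}$ for imaginary $\alpha$. Let $\Pi$ be the matrix of jump measures on $\R\setminus\{0\}$: the entry $\Pi_{ii}$ is the L\'evy measure of $X_i$, and $\Pi_{ij}(\D z)=Q_{ij}\p(\xi_{ij}\in\D z)$ for $i\neq j$. The identity and zero matrices are $\matI$ and $\matO$.

The barriers are at $0$ and $c\in(0,\infty)$, and $X(0)=x\in[0,c]$. As in~\cite{Iv}, a bracket denotes reflection and a bar denotes termination upon strict passage over the barrier. For $I$ equal to one of $|0,c|$, $[0,c|$, $|0,c]$, $[0,c]$ let $X_I$ be the corresponding process and put
\[
U_I(x,A)=\int_0^\infty\p_x[X_I(t)\in A;J(t)]\,\D t .
\]
We abbreviate $U=U_{|0,c|}$, and write $U_If(x)=\int U_I(x,\D y)f(y)$ and $\mu f=\int\mu(\D y)f(y)$.

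Let $w(t)=X(t)-X(0)$, with running infimum $\underline w$ and running supremum $\overline w$. Let $Y^x$ be the two-sided Skorokhod reflection of $x+w$ in $[0,c]$. For fixed $t$ put $w^t(s)=w(t)-w(t-s)$ and $m(s)=\sup_{u\le s}w^t(u)$, where $s\in[0,t]$. The explicit formula for the reflection map, see~\cite{KLRS} and~\cite[Thm.~2.6]{BKR}, reads
\begin{equation}\label{eq:skor}
Y^x(t)=\big[(x+w(t))\vee m(t)\big]\wedge\inf_{s\le t}\big[(c+w^t(s))\vee m(s)\big].
\end{equation}

\section{Exit matrices}\label{sec:exit}
Let $\tau^+=\inf\{t\ge0:X(t)>c\}$, $\tau^-=\inf\{t\ge0:X(t)<0\}$ and $\tau=\tau^+\wedge\tau^-$. For $x\in[0,c]$ define
\[
P(x)=\p_x[\tau^+<\tau^-;J(\tau)],\qquad P^-(x)=\p_x[\tau^-<\tau^+;J(\tau)],\qquad N(x)=U(x,[0,c]).
\]
Thus $N_{ij}(x)$ is the mean time spent in phase $j$ before the exit. Splitting the lifetime at $\tau$ gives $-Q^{-1}=N-(P+P^-)Q^{-1}$, that is,
\begin{equation}\label{eq:PN}
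P(x)+P^-(x)=\matI+N(x)Q .
\end{equation}
We set $P=\matO$ on $(-\infty,0)$, $P=\matI$ on $(c,\infty)$, and $N=\matO$ outside $[0,c]$. The entries of these functions need not be monotone or continuous.

\begin{lemma}\label{lem:bv}
The functions $P$ and $N$ have bounded variation.
\end{lemma}
\begin{proof}
Let $\eta$ be the minimum of $\zeta$ and the exit time of $w$ from $[-c,c]$. Then $\e_i\eta<\infty$, and $\tau\wedge\zeta\le\eta$ for every starting point. We have
\[
N_{ij}(x)=\e_i\int_0^\eta\1{-\underline w(t)\le x\le c-\overline w(t),\,J(t)=j}\D t,
\]
so the variation of $N_{ij}$ is at most $2\e_i\eta$. For a fixed path of $(w,J)$, the starting points with $\tau^+<\tau^-\wedge\zeta$ form an interval on which $\tau^+$ is non-increasing. Hence the variation in $x$ of $\1{\tau^+<\tau^-,\,J(\tau^+)=j}$ is at most two plus the number of switches of $J$ in $[0,\eta]$. This bound has finite mean.
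\end{proof}

We write $\int_0^x\D P(z)\,g(z)$ for the integral with respect to the distributional derivative of $z\mapsto P(z\wedge x)$, $z\in\R$. This is a matrix of signed measures on $[0,x]$ with total mass $P(x)$, and it may have atoms at both ends. For smooth $g$,
\begin{equation}\label{eq:parts}
\int_0^x\D P(z)\,g(z)=P(x)g(x)-\int_0^xP(z)g'(z)\,\D z .
\end{equation}
The same convention applies to $N$.

\section{Time reversal}\label{sec:time}
Let $\bpi$ be the stationary distribution of $J$ with the killing removed, and let $\Dpi$ be the corresponding diagonal matrix. The time-reversed MAP has law $\hat\p$ and exponent $\hat F(\alpha)=\Dpi^{-1}F(\alpha)^T\Dpi$. Its basic property is as follows, see~\cite[Sec.~6]{Iv} and the appendix of~\cite{DDK}. For fixed $t$ put $\hat w(s)=w(t)-w((t-s)-)$, $s<t$. Then for every measurable set $\Gamma$ of paths on $[0,t)$,
\begin{equation}\label{eq:rev}
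\p[\hat w\in\Gamma;J(t)]=\Dpi^{-1}\,\hat\p[w\in\Gamma;J(t)]^T\Dpi .
\end{equation}
Quantities belonging to $\hat\p$ carry a hat. Put
\[
P^*(x)=\Dpi^{-1}\hat P(x)^T\Dpi,\qquad N^*(x)=\Dpi^{-1}\hat N(x)^T\Dpi .
\]
For a L\'evy process $P^*=P$ and $N^*=N$. By Lemma~\ref{lem:bv} there are unique matrices $\mu$ and $\nu$ of finite signed measures on $[0,c]$ such that
\begin{equation}\label{eq:munu}
\mu(y,\infty)=P^*(c-y),\qquad \nu(y,\infty)=N^*(c-y)\qquad\text{for almost all }y\in\R .
\end{equation}
Their total masses are $\matI$ and $\matO$.

\begin{lemma}\label{lem:dual}
The measures $V_0=U_{[0,c]}(0,\cdot)$ and $V_c=U_{[0,c]}(c,\cdot)$ are given by
\[
V_0=-Q^{-1}\mu,\qquad V_c=V_0+\nu .
\]
\end{lemma}
This is a form of the classical duality between reflection and exit~\cite{Sieg}, \cite[Sec.~XIV.3]{APQ}, \cite{AP}, which is used for one-sided MAPs in~\cite[Sec.~6]{Iv}. We give a proof, because a general MAP can reach a level without crossing it.
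\begin{proof}
Fix $t>0$ and $y\in[0,c]$. Let $\hat\tau^+$ and $\hat\tau^-$ be the first passage times of $\hat w$ strictly above $y$ and strictly below $y-c$. Note that $w^t(s)=\hat w(s-)$ for $0<s\le t$. We apply~\eqref{eq:skor} with $x=0$.

If $\hat\tau^+<\hat\tau^-\wedge t$, then $c+w^t(s)\ge y$ for $s\le\hat\tau^+$ and $m(s)\ge y$ for $s>\hat\tau^+$, so $Y^0(t)\ge y$. If $\hat\tau^+\ge t$, then $Y^0(t)\le m(t)\le y$. In the remaining case $\hat\tau^-<\hat\tau^+<t$, there is $s<\hat\tau^+$ with $c+w^t(s)<y$. Since $m(s)\le y$, again $Y^0(t)\le y$. Therefore
\[
\{Y^0(t)>y\}\subset\{\hat\tau^+<\hat\tau^-\wedge t\}\subset\{Y^0(t)\ge y\}.
\]
By the strong Markov property,
\[
\int_0^\infty\hat\p_{c-y}[\tau^+<\tau^-\wedge t;J(t)]\,\D t=-\hat P(c-y)\hat Q^{-1}.
\]
Hence~\eqref{eq:rev} gives $V_0(y,c]\le-Q^{-1}P^*(c-y)\le V_0[y,c]$ entrywise, and the first identity follows.

Apply this to $-X$. For almost all $y\in[0,c]$ we get
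\[
V_c[0,y)=-Q^{-1}\Dpi^{-1}\hat P^-(c-y)^T\Dpi=-Q^{-1}\big(\matI-P^*(c-y)+QN^*(c-y)\big),
\]
where we used~\eqref{eq:PN} under $\hat\p$. Subtracting this from the total mass $-Q^{-1}$ gives the second identity.
\end{proof}

\section{Terminating barriers}\label{sec:term}
\begin{theorem}\label{thm:term}
For every defective MAP, every $x\in[0,c]$ and every Borel set $A\subset\R$,
\begin{equation}\label{eq:main}
U_{|0,c|}(x,A)=\int_0^x\D N(z)\,\mu(A-x+z)-\int_0^x\D P(z)\,\nu(A-x+z).
\end{equation}
In particular, if $P,N,P^*,N^*$ are absolutely continuous on $\R$, then $U_{|0,c|}(x,\D y)$ has the density
\[
\int_0^x\Big(N'(z)\,(P^*)'(c+x-y-z)-P'(z)\,(N^*)'(c+x-y-z)\Big)\D z .
\]
\end{theorem}
The shape of~\eqref{eq:main} is that of the Gohberg--Semencul formula for the inverse of a Toeplitz matrix~\cite{GS}. For L\'evy processes with a continuous transition density and a sufficiently regular Green operator, Sakhnovich~\cite{Sakh} obtains a formula of this kind from his theory of equations with difference kernels~\cite{SakhBook}. There the two functions are solutions of integral equations of the first kind. Our argument works with sample paths, and so it needs no such conditions. It rests on the following identity, in which $f_z(y)=f(y+x-z)$.

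\begin{prop}\label{prop:key}
For $x\in[0,c]$ and $f\in C_c^\infty(\R)$,
\begin{equation}\label{eq:key}
U_{[0,c]}f(x)=V_0f_0-\int_0^x\big(P^-(z)V_0+P(z)V_c\big)f_z'\,\D z .
\end{equation}
\end{prop}
The proof uses the fact that a reflected path depends on its starting point only until it first meets the boundary. For reflected diffusions see, e.g.,~\cite{DZ}.
\begin{proof}
Fix $t$. By~\eqref{eq:skor} the map $z\mapsto Y^z(t)$ is Lipschitz. If $-\underline w(t)\le z\le c-\overline w(t)$, then $z+w$ stays in $[0,c]$ up to time $t$, and $Y^z(t)=z+w(t)$. If $z<-\underline w(t)$, then the first bracket in~\eqref{eq:skor} equals $m(t)$. If $z>c-\overline w(t)$, then $c+w^t(s)<z+w(t)$ for some $s$, so the minimum in~\eqref{eq:skor} is attained by the second term. On each of the last two ranges $Y^z(t)$ is therefore constant in $z$. Differentiating $z\mapsto f(Y^z(t)+x-z)$, we find
\[
f(Y^x(t))=f_0(Y^0(t))-\int_0^xf_z'(Y^z(t))\1{z+w\text{ leaves }[0,c]\text{ during }[0,t]}\,\D z .
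\]
Multiply by $\1{J(t)=j}$, integrate over $t$ and take expectations. Fubini's theorem applies because $\zeta$ has finite mean. The indicator in the display is $0$ for $t<\tau$ and $1$ for $t>\tau$, where $\tau$ is the exit time for the starting point $z$. Moreover, $Y^z(\tau)=0$ if $\tau=\tau^-$, and $Y^z(\tau)=c$ if $\tau=\tau^+$. The strong Markov property at $\tau$ now gives~\eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:term}]
The same use of the strong Markov property shows that
\begin{equation}\label{eq:split}
U_{[0,c]}(x,\cdot)=U(x,\cdot)+P^-(x)V_0+P(x)V_c .
\end{equation}
By Lemma~\ref{lem:dual} and~\eqref{eq:PN},
\begin{equation}\label{eq:after}
P^-(z)V_0+P(z)V_c=(\matI+N(z)Q)V_0+P(z)\nu=V_0-N(z)\mu+P(z)\nu .
\end{equation}
Insert this in~\eqref{eq:key} and~\eqref{eq:split}. Since $\int_0^xV_0f_z'\,\D z=V_0f_0-V_0f$, all the terms containing $V_0$ cancel, and
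\begin{equation}\label{eq:weak}
Uf(x)=\big(N(x)\mu-P(x)\nu\big)f+\int_0^x\big(N(z)\mu-P(z)\nu\big)f_z'\,\D z .
\end{equation}
We have $f_x=f$ and $\partial_zf_z=-f_z'$. So by~\eqref{eq:parts} the right side equals $\int_0^x\D N(z)\,\mu f_z-\int_0^x\D P(z)\,\nu f_z$. Thus the two sides of~\eqref{eq:main} are finite signed measures which agree on all $f\in C_c^\infty(\R)$.
\end{proof}

\section{Reflecting barriers}\label{sec:refl}
Below a subscript $c+\eps$ indicates that an exit matrix refers to the interval $[0,c+\eps]$. Recall that $P^-$ is given by~\eqref{eq:PN}.

\begin{theorem}\label{thm:refl}
For every defective MAP and every $x\in[0,c]$, with $U$ given by~\eqref{eq:main},
\begin{align}
U_{[0,c]}(x,\cdot)&=U(x,\cdot)-\big(Q^{-1}+N(x)\big)\mu+P(x)\nu,\label{eq:rr}\\
U_{[0,c|}(x,\cdot)&=U(x,\cdot)+P^-(x)\big(M_0\mu-(\matI+M_0Q)\nu\big),\label{eq:rt}\\
U_{|0,c]}(x,\cdot)&=U(x,\cdot)+P(x)\big(M_c\mu+\nu\big).\label{eq:tr}
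\end{align}
Here the constant matrices $M_0=U_{[0,c|}(0,[0,c])$ and $M_c=U_{|0,c]}(c,[0,c])$ are given by
\begin{equation}\label{eq:M}
M_0=\lim_{\eps\downarrow0}\big(\matI-P^-_{c+\eps}(\eps)\big)^{-1}N_{c+\eps}(\eps),\qquad
M_c=\lim_{\eps\downarrow0}\big(\matI-P_{c+\eps}(c)\big)^{-1}N_{c+\eps}(c).
\end{equation}
\end{theorem}
When there are no positive jumps and no non-increasing phases, these measures are found in~\cite[Sec.~7]{Iv}; see Section~\ref{sec:check} for a comparison. For one-sided MAPs with monotone phases, a procedure for computing the transform of $U_{[0,c]}$ is given in~\cite{MRS}.

\begin{proof}
Formula~\eqref{eq:rr} follows from~\eqref{eq:split}, \eqref{eq:after} and Lemma~\ref{lem:dual}.

For~\eqref{eq:rt} we split the doubly reflected path as in~\cite{Iv}. Let $\sigma_b=\inf\{t:w(t)-\underline w(t)>b\}$. The process $Y^0$ coincides with $w-\underline w$ before $\sigma_c$ and equals $c$ at $\sigma_c$. So with $S=\p[J(\sigma_c)]$,
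\[
U_{[0,c|}(0,\cdot)=V_0-SV_c=-(\matI-S)Q^{-1}\mu-S\nu .
\]
Taking total masses gives $M_0=-(\matI-S)Q^{-1}$, whence $S=\matI+M_0Q$. Since $U_{[0,c|}(x,\cdot)=U(x,\cdot)+P^-(x)U_{[0,c|}(0,\cdot)$, this proves~\eqref{eq:rt}. In the same way, if $S'$ is the matrix of phases at termination of $X_{|0,c]}$ started at $c$, then
\[
U_{|0,c]}(c,\cdot)=V_c-S'V_0=-(\matI-S')Q^{-1}\mu+\nu=M_c\mu+\nu,
\]
and~\eqref{eq:tr} follows.

It remains to prove the first limit in~\eqref{eq:M}, since the second is the first applied to $-X$. Put $\rho_0=0$ and $\rho_{k+1}=\inf\{t>\rho_k:w(t)-w(\rho_k)<-\eps\}$. These times do not accumulate. Define $Y_\eps(t)=w(t)-w(\rho_k)$ on $[\rho_k,\rho_{k+1})$. By induction $w(\rho_k)=\underline w(\rho_k)$, so that
\[
w-\underline w-\eps\le Y_\eps\le w-\underline w .
\]
The first passage time $\sigma^\eps$ of $Y_\eps$ over $c$ therefore satisfies $\sigma_c\le\sigma^\eps\le\sigma_{c+\eps}$, and $\sigma_{c+\eps}\downarrow\sigma_c$. By dominated convergence, the matrix of expected times spent in the phases before $\sigma^\eps$ tends to $M_0$. By the strong Markov property at the times $\rho_k$, this matrix equals $\sum_{k\ge0}P^-_{c+\eps}(\eps)^kN_{c+\eps}(\eps)$. Finally $P^-_{c+\eps}(\eps)^k=\p[\rho_k<\sigma^\eps;J(\rho_k)]\to\matO$ as $k\to\infty$, so the inverse in~\eqref{eq:M} exists and is the sum of the geometric series.
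\end{proof}

\section{Scale matrices}\label{sec:scale}
We now ask when $U$ has a product form like~\eqref{eq:old}. Suppose first that
\begin{equation}\label{eq:ME}
\Pi(\D z)=Be^{Tz}C\,\D z\qquad\text{on }(0,c]
\end{equation}
for real matrices $B,T,C$ of sizes $n\times r$, $r\times r$ and $r\times n$, where $r\geq0$. These matrices need no probabilistic meaning, and $\Pi$ is arbitrary outside $(0,c]$.

Under~\eqref{eq:ME} positive jumps occur at a finite rate. Let $X_i^0$ be $X_i$ with its positive jumps deleted, and let $\psi_i$ be its Laplace exponent. By an \emph{event} we mean a switch of $J$, a positive jump, or killing. In phase $i$ events occur at rate $\lambda_i=\Pi_{ii}(0,\infty)-Q_{ii}$. Let $K_0$ be the matrix of measures on $[0,\infty)$ with zero diagonal and off-diagonal entries $Q_{ij}\p(-\xi_{ij}\in\D z)$. Then
\[
F_0(\alpha)=\operatorname{diag}(\psi_i(\alpha)-\lambda_i)+\int_{[0,\infty)}e^{-\alpha z}K_0(\D z)
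\]
is the continuation of $F(\alpha)-\int_{(0,\infty)}e^{\alpha z}\Pi(\D z)$ to $\operatorname{Re}\alpha\ge0$. Add to $E$ a set $E'$ of $r$ auxiliary indices. Let $\up$ be the set consisting of $E'$ and of those $i\in E$ for which the paths of $X_i^0$ are not non-increasing. Subscripts such as $E\up$ denote blocks of matrices indexed by $E\cup E'$.

\begin{lemma}\label{lem:W}
There is a unique matrix $W$ of signed Radon measures on $[0,\infty)$ such that, with absolute convergence for all large $\alpha$,
\begin{equation}\label{eq:W}
\int_{[0,\infty)}e^{-\alpha z}W(\D z)=\begin{pmatrix}F_0(\alpha)&B\\ C&\alpha\matI+T\end{pmatrix}^{-1}.
\end{equation}
If $i\in\up$ or $j\in\up$, then $W_{ij}$ has a locally bounded right-continuous density $W_{ij}(z)$.
\end{lemma}
\begin{proof}
Define a diagonal matrix $D$ of measures as follows. For $i\in E\cap\up$ let $D_i$ have the density $D_i(z)$, the $\lambda_i$-scale function of $X_i^0$. For $i\in E'$ let it have the density $D_i(z)=1$. For $i\notin\up$ let $-D_i$ be the $\lambda_i$-potential measure of the subordinator $-X_i^0$. The transform of $D_i$ is $1/(\psi_i(\alpha)-\lambda_i)$ for $i\in E$ and $1/\alpha$ for $i\in E'$. Put
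\[
K=\begin{pmatrix}K_0&B\delta_0\\ C\delta_0&T\delta_0\end{pmatrix}.
\]
We claim that the atom of $\matI\delta_0+D*K$ at $0$ is invertible. Indeed, $D_i\{0\}\neq0$ only if $X_i^0$ is a driftless compound Poisson process, possibly zero, and then $D_i\{0\}=-1/(\lambda_i+\Pi_{ii}(-\infty,0))$. So the atom is block triangular with diagonal blocks $\matI$ and $\matI-L$. Here $L$ is indexed by these phases, and $L_{ij}$ is the probability that the first change of $(X,J)$ from phase $i$ is a switch to $j$ with no jump. The process cannot stay alive at one level for ever, so $L^k\to\matO$, which proves the claim.

The remaining part of $\matI\delta_0+D*K$ tends to zero in the norm $\|\gamma\|=\int e^{-\alpha z}|\gamma|(\D z)$ as $\alpha\to\infty$. Hence $\matI\delta_0+D*K$ has a convolution inverse, given by a Neumann series. The measure $W=(\matI\delta_0+D*K)^{-1}*D$ has the transform~\eqref{eq:W}, and
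\begin{equation}\label{eq:volterra}
W=D-D*K*W=D-W*K*D .
\end{equation}
These equations give the statement on densities.
\end{proof}

\begin{theorem}\label{thm:scale}
Assume~\eqref{eq:ME}. Then $W_{\up\up}(c)$ is invertible, and for $x,y\in[0,c]$
\begin{align}
U(x,\D y)&=W_{E\up}(x)W_{\up\up}(c)^{-1}W_{\up E}(c-y)\,\D y-W_{EE}(x-\D y),\label{eq:scaleU}\\
P(x)&=W_{E\up}(x)W_{\up\up}(c)^{-1}\matI_{\up E}+\int_{[0,c]}U(x,\D y)\,\Pi(c-y,\infty).\label{eq:scaleP}
\end{align}
Here $W_{EE}(x-\D y)$ is the image of $W_{EE}$ under $z\mapsto x-z$. If $\up$ is empty, the first terms are absent.
\end{theorem}
The time-reversed process satisfies~\eqref{eq:ME} with the matrices $\Dpi^{-1}C^T$, $T^T$, $B^T\Dpi$. So the theorem makes $P$, $N$, $\mu$ and $\nu$ in Theorem~\ref{thm:refl} explicit as well. For $r=0$ and $\up=E$, formula~\eqref{eq:scaleU} is~\eqref{eq:old}. The block matrix in~\eqref{eq:W} imitates the fluid embedding of phase-type jumps, see e.g.~\cite{AAP}. When the jumps are of phase type and $E\subset\up$, that embedding reduces the theorem to~\cite{Iv}. In general the block matrix is not the exponent of a MAP, and we argue directly.

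\begin{proof}
For a bounded Borel function $g$ on $[0,c]$ write $(D*g)(x)=\int_{[0,x]}D(\D z)g(x-z)$. We use the following scalar facts. Kill $X_i^0$ at rate $\lambda_i$ and on leaving $[0,c]$. If $i\in E\cap\up$, then by~\cite[Thms.~8.1 and~8.7]{Kyp} it exits upwards with probability $D_i(x)/D_i(c)$, and the potential of $g_i$ is
\[
D_i(x)D_i(c)^{-1}(D_i*g_i)(c)-(D_i*g_i)(x).
\]
For a pure upward drift these formulas are immediate. If $i\notin\up$, there is no upward exit and the potential is $-(D_i*g_i)(x)$.

Take a bounded Borel $f:[0,c]\to\R^n$ and a vector $\beta\in\R^n$, and put
\begin{equation}\label{eq:v}
\begin{aligned}
v_E(x)&=Uf(x)+\p_x[\tau^+<\tau^-,X(\tau^+)=c;J(\tau^+)]\,\beta,\\
v_{E'}(x)&=\int_x^ce^{T(y-x)}Cv_E(y)\,\D y .
\end{aligned}
\end{equation}
By~\eqref{eq:ME}, $Bv_{E'}(x)=\int_{(0,c-x]}\Pi(\D z)v_E(x+z)$. Extend $f$ by zero components on $E'$ and set $g=f+K*v$. Conditioning on the first event gives, for $i\in E$,
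\begin{equation}\label{eq:first}
v_i(x)=\begin{cases}D_i(x)D_i(c)^{-1}\big(\beta_i+(D_i*g_i)(c)\big)-(D_i*g_i)(x),&i\in\up,\\ -(D_i*g_i)(x),&i\notin\up.\end{cases}
\end{equation}
The second line of~\eqref{eq:v} is equivalent to $v_{E'}(x)=\int_x^c(Cv_E+Tv_{E'})(y)\D y$. This is~\eqref{eq:first} for $i\in E'$, with $\beta_i=0$.

The system~\eqref{eq:first}, $i\in E\cup E'$, has no other bounded solution. Indeed, the $E$-part of the difference of two solutions satisfies the first-event equation with $f=0$ and $\beta=0$. Iterating $k$ times bounds it by a constant times the probability that $k$ events occur by time $\tau\wedge\zeta$. This probability tends to zero.

Now~\eqref{eq:first} says exactly that
\[
v=D_{\cdot\up}\,\theta-D*(f+K*v)\ \text{ for some }\theta\in\R^\up,\qquad v_\up(c)=\matI_{\up E}\beta .
\]
Convolving with $(\matI\delta_0+D*K)^{-1}$, we obtain the equivalent form
\begin{equation}\label{eq:solved}
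v(x)=W_{\cdot\up}(x)\theta-(W*f)(x),\qquad
W_{\up\up}(c)\theta=\matI_{\up E}\beta+\int_0^cW_{\up E}(c-y)f(y)\,\D y .
\end{equation}
If $W_{\up\up}(c)\theta=0$, then $v=W_{\cdot\up}\theta$ solves the system with $f=0$ and $\beta=0$. Hence $v=0$, so $D_{\cdot\up}\theta=0$ and $\theta=0$. This proves invertibility. Taking $\beta=0$ in~\eqref{eq:solved} gives~\eqref{eq:scaleU}, and taking $f=0$ gives the first term of~\eqref{eq:scaleP}. The second term accounts for $X(\tau^+)>c$, by the compensation formula.
\end{proof}

We say that $U$ has a \emph{product form of order $d$} if
\[
U(x,\D y)=\Phi(x)\Psi(\D y),\qquad 0\le x<y\le c,
\]
for an $n\times d$ matrix function $\Phi$ and a $d\times n$ matrix $\Psi$ of finite signed measures. Thus~\eqref{eq:old} is a product form of order $n$. In the next theorem the MAP is again arbitrary.

\begin{theorem}\label{thm:converse}
The measure $U$ has a product form of finite order if and only if $\Pi(\D z)=Be^{Tz}C\,\D z$ on $(0,c)$ for some real matrices $B,T,C$. If in addition $\Pi\{c\}=\matO$ and the size $r$ of $T$ is minimal, then the least possible order is $|\up|=r+|E\cap\up|$.
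\end{theorem}
In particular, no product form exists if the positive jumps have infinite activity. The result is a continuous relative of Asplund's theorem on inverses of band matrices~\cite{Asp}, and its proof contains the usual argument for Kronecker's theorem on Hankel operators of finite rank. On a half-line, positive jumps with a rational transform are known to give a rational Wiener--Hopf factor~\cite{LM}.

\begin{proof}
\emph{Sufficiency.} If $\Pi\{c\}=\matO$, use~\eqref{eq:scaleU}, whose last term vanishes for $y>x$. Otherwise lengthen every jump of size exactly $c$ by an independent exponential variable. The new MAP satisfies~\eqref{eq:ME}; let $U^0$ be its potential measure. A jump of size $c$ lands in $[0,c]$ only if it starts at $0$. Hence $U(x,\cdot)=U^0(x,\cdot)+U^0(x,\{0\})\Pi\{c\}U(c,\cdot)$, which again has a product form.

\emph{Necessity.} Suppose that there is a product form of order $d$, and fix $b\in(0,c)$. Let $\mathcal A$ be the generator of $(X,J)$, and let $\varphi$ range over the smooth $\R^n$-valued functions with compact support in $(b,c)$. The function $\mathcal A\varphi$ is bounded and continuous, and on $(0,b)$ it equals
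\[
k_\varphi(x)=\int\Pi(\D z)\varphi(x+z).
\]
Since $\varphi$ vanishes at $X(\tau)$, Dynkin's formula gives $U\mathcal A\varphi=-\varphi$. Put $h=\mathbf 1_{[0,b]}\mathcal A\varphi$. Then
\[
Uh(x)=-\Phi(x)\int_{(b,c]}\Psi(\D y)\mathcal A\varphi(y),\qquad x\in[0,b].
\]
The integral on the right is zero for all $\varphi$ in a subspace of codimension at most $d$. For such $\varphi$ we have $Uh=0$ on $[0,b]$. The strong Markov property at the first entrance to $(-\infty,b]$ shows that $Uh=0$ on all of $[0,c]$. Let $U^q$ correspond to additional killing at rate $q$. By the resolvent equation $U^qh=Uh-qU^qUh=0$. For $x\in(0,b)$, right-continuity of the paths gives $qU^qh(x)\to h(x)$ as $q\to\infty$. Hence $k_\varphi=0$.

It follows that the space $\mathcal H$ of all the functions $k_\varphi$ has dimension at most $d$. It is invariant under differentiation, because $k_\varphi'=k_{\varphi'}$. So there is a non-zero polynomial $p$ with $p(\partial)\mathcal H=0$, that is,
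\[
\int\Pi(\D z)\,(p(\partial)\varphi)(x+z)=0\qquad\text{for all }\varphi\text{ and all }x\in(0,b).
\]
Thus $p(-\partial)\Pi=\matO$ in the sense of distributions on each interval $(b-x,c-x)$. These intervals cover $(0,c)$. Therefore the entries of $\Pi$ have densities on $(0,c)$ which are real exponential polynomials, and any such matrix can be written as $Be^{Tz}C$.

\emph{The least order.} By~\eqref{eq:scaleU} the order $|\up|$ is attained. For the lower bound, consider the map which sends a bounded $f$ vanishing on $[0,b]$ to the restriction of $Uf$ to $[0,b]$. Its rank is at most the order of any product form, and it is given by
\[
Uf(x)=W_{E\up}(x)W_{\up\up}(c)^{-1}\int_b^cW_{\up E}(c-y)f(y)\,\D y .
\]
So it suffices to show that the columns of $W_{E\up}$, and the rows of $W_{\up E}$, are linearly independent on every interval $(0,a)$.

Let $v=W_{\cdot\up}\theta$ and suppose that $v_E=0$ on $(0,a)$. Extend $\theta$ by zeros outside $\up$. By~\eqref{eq:volterra}, $v=D*(\theta\delta_0-K*v)$. The rows in $E'$ give $v_{E'}(z)=e^{-Tz}\theta_{E'}$ on $(0,a)$. The row $i\in E$ then says that
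\[
D_i*\big(\theta_i\delta_0-(Be^{-Tz}\theta_{E'})_i\,\D z\big)=0\qquad\text{on }[0,a).
\]
By Titchmarsh's theorem the left end points of supports add under convolution. Since $0$ lies in the support of $D_i$, the measure in parentheses vanishes on $[0,a)$. Hence $\theta_E=0$ and $Be^{-Tz}\theta_{E'}\equiv0$. A minimal triple $(B,T,C)$ is observable, so $\theta_{E'}=0$. For the rows of $W_{\up E}$, transpose the second equation in~\eqref{eq:volterra} and repeat the argument with $K^T$ and the minimal triple $(C^T,T^T,B^T)$.
\end{proof}

\section{Non-defective processes}\label{sec:nondef}
Now let $Q\mathbf 1=\mathbf 0$. The matrix $Q$ is singular, but its inverse has cancelled from all the theorems except in~\eqref{eq:rr}. Call the MAP \emph{degenerate} if $\sup_t|w(t)|$ is bounded by a constant, almost surely for every initial phase.

\begin{cor}\label{cor:nondef}
Theorems~\ref{thm:term}, \ref{thm:scale} and~\ref{thm:converse} hold for every non-defective MAP which is not degenerate. So do~\eqref{eq:rt} and~\eqref{eq:tr} with the constants~\eqref{eq:M}, unless the process in question, started at its reflecting barrier, is almost surely never terminated.
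\end{cor}
In the excluded case the potential measure from the reflecting barrier has infinite mass, and so does $U_{[0,c]}$ for every non-defective MAP.
\begin{proof}
There are $i$ and $t$ with $\p_i(\sup_{s\le t}|w(s)|>2c)>0$. As $J$ is irreducible, $w$ leaves $[-c,c]$ within time $t+1$ with a probability that is bounded below over all initial states. Hence the time $\eta$ in Lemma~\ref{lem:bv} has finite mean. By~\eqref{eq:rev} the reversed process is not degenerate either. So Lemma~\ref{lem:bv} holds for both processes, and $\mu$ and $\nu$ are well defined. The proofs in Section~\ref{sec:scale} use defectiveness only through $\e(\tau\wedge\zeta)<\infty$, and so they apply unchanged.

Kill the process at rate $q$ and let $q\downarrow0$. The functions $P,P^-,N,P^*,N^*$ converge pointwise and boundedly, and the potential measures converge monotonically. For $f\in C_c^\infty(\R)$ we have $\mu f=\int f'(y)P^*(c-y)\D y$, and similarly for $\nu$. Thus~\eqref{eq:PN} and~\eqref{eq:weak} pass to the limit, and~\eqref{eq:main} follows as before.

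Suppose that $\p_i(\sigma_c<\infty)>0$ for some $i$. Then $\p_i(\sigma_{c+\eps}\le t)>0$ for some $\eps,t>0$. Since $w(s)-\underline w(s)\ge w(s)-\inf_{[u,s]}w$ for $u\le s$, the argument used for $\eta$ shows that $\sigma_{c+\eps}$ has finite mean from every phase. So $M_0$ is finite, \eqref{eq:rt} passes to the limit, and the proof of~\eqref{eq:M} remains valid. The case~\eqref{eq:tr} is symmetric.
\end{proof}

Multiplying~\eqref{eq:rr} by $q$ and letting $q\downarrow0$ shows that every row of $qU^q_{[0,c]}(x,\cdot)$ converges weakly to $\bpi\mu$. This is the known description of the stationary law under two reflecting barriers~\cite{AP}.

\section{Concluding remarks}\label{sec:remarks}
\subsection{The one-sided formulas}\label{sec:check}
Under the assumptions of~\cite{Iv} we have $r=0$ and $\up=E$, and $W$ is the usual scale matrix. Put $\overline W(x)=\int_0^xW(z)\D z$ and $Z(x)=\matI-\overline W(x)Q$, with $W=\matO$ on $(-\infty,0)$. Theorem~\ref{thm:scale} gives
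\begin{align*}
P(x)&=W(x)W(c)^{-1},&N(x)&=P(x)\overline W(c)-\overline W(x),\\
P^*(x)&=W(c)^{-1}W(x),&N^*(x)&=\overline W(c)P^*(x)-\overline W(x).
\end{align*}
After cancellation, \eqref{eq:rr} becomes
\[
U_{[0,c]}(x,(y,c])=-Z(x)Q^{-1}W(c)^{-1}W(c-y)-\overline W(x-y),\qquad 0\le y<c .
\]
Next, \eqref{eq:M} gives $M_c=W(c)W_+'(c)^{-1}W(c)-\overline W(c)$. So by~\eqref{eq:tr} the density of $U_{|0,c]}(x,\cdot)$ on $(0,c)$ is $W(x)W_+'(c)^{-1}W'(c-y)-W(x-y)$. Both expressions agree with~\cite[Sec.~7]{Iv}.

\subsection{A single barrier}\label{sec:half}
For a defective MAP the proofs in Sections~\ref{sec:time} and~\ref{sec:term} also work when $c=\infty$. The second term of~\eqref{eq:skor} disappears and $P=\matO$. For almost all $y>0$ we now have $\mu(y,\infty)=\Dpi^{-1}\hat\p_0[J(\tau_y^+)]^T\Dpi$, where $\tau_y^+$ is the passage time over $y$. One obtains
\[
U_{|0,\infty)}(x,A)=\int_0^x\D N(z)\,\mu(A-x+z),\qquad
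U_{[0,\infty)}(x,\cdot)=U_{|0,\infty)}(x,\cdot)-\big(Q^{-1}+N(x)\big)\mu .
\]
The first formula is a version of the Wiener--Hopf factorization, cf.~\cite{DDK}. A single upper barrier is treated by changing the sign of $X$.

One-barrier laws also determine $P$, through the classical alternating series; see~\cite{KKVK} for L\'evy processes. With $\mathcal T_\pm g(x)=\int\p_x[X(\tau^\pm)\in\D y;J(\tau^\pm)]g(y)$, $x\in\R$, we have on $[0,c]$
\[
P=\mathcal T_+\matI-\mathcal T_-\mathcal T_+\matI+\mathcal T_+\mathcal T_-\mathcal T_+\matI-\cdots .
\]
Indeed, on $\{\tau^-<\tau^+\}$ the terms cancel in consecutive pairs, and on $\{\tau^+<\tau^-\}$ all but the first do. The terms tend to zero because the interval is crossed only finitely often before $\zeta$. The symmetric series gives $P^-$, and then~\eqref{eq:PN} gives $N$.

\subsection{General environments}
The proofs of~\eqref{eq:key} and~\eqref{eq:split} use only the strong Markov property, translation invariance in the level, c\`adl\`ag paths of $X$, and a bound on the mean lifetime. They therefore hold for a MAP with these properties on any phase space, with matrices read as kernels. So in that generality $U_{[0,c]}$ and $U_{|0,c|}$ are still determined explicitly by the one-variable objects $P$, $P^-$, $V_0$ and $V_c$. Finiteness of $E$ entered in Lemmas~\ref{lem:bv} and~\ref{lem:dual} and in Section~\ref{sec:scale}, and we make no claim about those results for infinite environments.

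\end{document}
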